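# Non-Fermi-Liquids are Metals Too

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been argued that any concentration of impurities coupled to a non-conserved quantity drives the density of states of a non-Fermi-liquid to zero and its resistivity to infinity. I show that this fails throughout a class of large-$N$ lattice models which contains the divergent vertex behind the argument. The Hamiltonian of the fluctuations is arbitrary, its renormalization by the impurities is included, and potential scattering is summed with all crossed graphs. For every solution of the large-$N$ equations with finite total fluctuation weight, and at almost every density, the density of states at the chemical potential exceeds an explicit constant as $T\to0$. Impurities that polarize the fluctuations give a finite residual resistivity, for which an exact formula is obtained. More generally, the interacting system conducts whenever the free gas with the same impurities and density does.

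---

When superconductivity in underdoped La$_{2-x}$Sr$_x$CuO$_4$ is removed by a magnetic field, the resistivity rises logarithmically on cooling.$^1$ Varma$^2$ proposed that this is the general fate of a non-Fermi-liquid. In his argument the impurity potential is multiplied by $1/z$, where $z$ is the vanishing quasiparticle weight. The self-consistent Born approximation then gives a density of states proportional to $z$ and a resistivity proportional to $1/z$. He assumed that the impurities leave the singular fluctuations unchanged, and identified this as the main open point.

Particular non-Fermi-liquids have since been argued to conduct. Some have a vanishing density of states already in the pure limit,$^3$ and one was analyzed by a one-loop renormalization group.$^4$ Large-$N$ models with random couplings give marginal Fermi-liquids with a finite residual resistivity.$^{5,6}$ These calculations concern specific fluctuation spectra. The band is usually taken infinitely wide, which fixes the density of states by construction, and the potential is usually a random matrix in flavor, which removes the crossed graphs. Disorder is also known to change the fluctuations qualitatively,$^7$ so a general answer cannot rest on an assumed spectrum. Here the question is answered at large $N$ for a finite band and for any spectrum, coupling strength and impurity strength.

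As in Ref. 2, a non-Fermi-liquid means a system whose self-energy in the pure limit is

$$\mathrm{Re}\,\Sigma\sim\omega^{\alpha}\quad(0<\alpha<1),\qquad\text{or}\qquad \mathrm{Re}\,\Sigma\sim\omega\ln(\omega_c/|\omega|).\tag{1}$$

These forms arise from scattering off fluctuations with local susceptibility $\chi\sim T^{\alpha-1}$ or, in the marginal case,$^8$ $\chi\sim\ln(\omega_c/T)$.

Consider $N_f$ flavors of electrons and $N_b$ copies of a fluctuating system on the $d$-dimensional hypercubic lattice:

$$H=\sum_{a=1}^{N_f}c_a^\dagger(h_a-\mu)c_a+\sum_{k=1}^{N_b}\Big(H_k-\sum_r v_{kr}O_{kr}\Big)+\sum_{r,a,b,k}g^r_{abk}\,c^\dagger_{ar}c_{br}O_{kr}.\tag{2}$$

Here $h_a$ is nearest-neighbor hopping plus a bounded potential $u_{ar}$. The fluctuation Hamiltonian $H_k$ is arbitrary, and may itself be disordered, provided it is statistically invariant under translations and inversion. $O_{kr}$ is a local neutral observable, and $v_{kr}$ couples the impurities to it. The $u$'s are independent and identically distributed, as are the $v$'s. For example, they may equal $u$ and $v$ with probability $c$ and vanish otherwise. The couplings $g^r_{abk}$ are complex Gaussian, Hermitian in $a,b$, with variance $g^2/N_fN_b$.

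Giving each copy its own disorder follows the two-level-system model of Tulipman et al.,$^6$ which is the closest earlier work. I do the same for the electron flavors, which may be pictured as layers with separate impurities.

Averaging over the couplings with replicas gives the action term

$$\frac{N_fg^2}{2}\sum_r\int d\tau\,d\tau'\;G_r(\tau,\tau')\,G_r(\tau',\tau)\,C_r(\tau,\tau'),\tag{3}$$

where $G_r$ and $C_r$ are the flavor averages of $-c_{ar}(\tau)\bar c_{ar}(\tau')$ and $O_{kr}(\tau)O_{kr}(\tau')$. For $N_f,N_b\to\infty$ these take their saddle-point values, and flavor averages become impurity averages. I consider the normal, translation-invariant saddle. Linearizing (3) about it, each copy of the fluctuations sees its own impurities and a harmonic bath with kernel $(N_f/N_b)g^2G(\tau)G(-\tau)$. Each electron sees its own potential and the uniform self-energy $\Sigma(\tau)=D(\tau)G(\tau)$, where $D(\tau)=g^2\overline{\langle O_r(\tau)O_r(0)\rangle}$. The bar is the impurity average.

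Let $\nu(dE)$ be the exact averaged density of states of $h$. It is a probability measure of compact support with no atoms.$^9$ With $\omega_m=(2m+1)\pi T$ and $G_m=G(i\omega_m)$, the saddle-point equations are

$$G(\omega)=F(\zeta(\omega)),\qquad F(\zeta)=\int\frac{\nu(dE)}{\zeta-E},\qquad \zeta(\omega)=\omega+\mu-\Sigma(\omega),\tag{4}$$

$$\Sigma_m=T\sum_lD_{m-l}\,G_l .\tag{5}$$

Separating the static moments from the connected local susceptibility $\chi_j$ at frequency $2\pi jT$,

$$D_j=\frac sT\,\delta_{j0}+g^2\chi_j,\qquad s=g^2\overline{\langle O_r\rangle^2},\qquad K\equiv T\sum_jD_j=g^2\overline{\langle O_r^2\rangle}.\tag{6}$$

I write $\chi$ for $\chi_0$. The total weight $K$ is bounded for spins, lattice fermion bilinears and fixed-length bosons.

$D$ contains all renormalization of the fluctuations by the impurities and the electrons. It need not be calculated, since only two consequences of the Lehmann representation will be used. First, $\chi_j$ is even, nonnegative and nonincreasing in $|j|$. Second, the inelastic self-energy $\Sigma-sG$ is causal, so that in the upper half-plane

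$$\xi(\omega)\equiv\zeta(\omega)+sG(\omega)\quad\text{obeys}\quad \mathrm{Im}\,\zeta\ge\mathrm{Im}\,\xi\ge\mathrm{Im}\,\omega.\tag{7}$$

By inversion symmetry a uniform vector potential does not change $G_r$ at first order, so (3) gives no vertex correction to the current. The conductivity per flavor ($e=\hbar=1$) is

$$\sigma(T)=\int d\omega\,(-f'(\omega))\,\sigma_0(\zeta(\omega)),\qquad \sigma_0(\zeta)=\pi\,\overline{\mathrm{tr}\,JP_\zeta JP_\zeta}.\tag{8}$$

Here $f$ is the Fermi function, $J$ the velocity, tr the trace per site and $P_\zeta=-\pi^{-1}\mathrm{Im}(\zeta-h)^{-1}$. The function $\sigma_0$ is the exact Kubo conductivity of the free disordered gas at complex energy, including localization. It is continuous and strictly positive for $\mathrm{Im}\,\zeta>0$, because $P_\zeta$ is positive and invertible there. In using (8) I assume a finite lifetime at $T>0$, meaning $\mathrm{Im}\,\zeta(\omega)>0$ for almost all real $\omega$. Any gapless continuum of fluctuations provides this.

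These equations contain the mechanism of Ref. 2. For spatially local fluctuations, linear response gives $\langle O_r\rangle=\chi v_r$. In a pure wide band with density of states $\nu_F$, Eq. (5) gives $z^{-1}\equiv\mathrm{Im}\,\zeta(i\pi T)/\pi T=1+g^2\nu_F\chi$. To this order,

$$s=c\,v^2\,\frac{(z^{-1}-1)^2}{g^2\nu_F^2}.\tag{9}$$

The term $sG$ in $\Sigma$ is then Varma's Born self-energy, with a vertex proportional to $v/z$.

To state the results, fix the density $0<n<1$ per site and flavor, and put $n_*=\min(n,1-n)$. The density of states at the chemical potential, at thermal resolution, is

$$N(T)=-\pi^{-1}\,\mathrm{Im}\,G(i\pi T).\tag{10}$$

This is the quantity predicted in Ref. 2 to vanish like $z$. Let $n_0(E)=\nu((-\infty,E])$ and $n_0(E_F)=n$. I require the free gas to be compressible: for some $\kappa>0$,

$$|n_0(E)-n|\ge\min(\kappa|E-E_F|,\,n_*)\quad\text{for all }E.\tag{11}$$

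Such a $\kappa$ exists wherever the monotone function $E_F(n)$ has a finite derivative. This holds at almost every density, for any impurity distribution.

Every causal solution of (4)–(6) with density $n$ has the following properties. In (B) and (C), $T\to0$ with $K$ bounded.

**(A)** *At every temperature,*

$$N(T)\ \ge\ \frac1{2\pi}\min\Big\{\kappa,\ \frac{n_*}{\pi T+\sqrt K}\Big\}.\tag{12}$$

**(B)** *If $s$ stays away from zero, then $\sigma(T)$ stays between two positive constants, in every dimension. If moreover $s\to s_*$ and $T\chi\to0$, then $\sigma(T)\to\sigma_0(\zeta_*)$ and $N(T)\to\mathrm{Im}\,\zeta_*/\pi s_*$. Here $\zeta_*$ is the unique solution in the upper half-plane of*

$$s_*\!\int\frac{\nu(dE)}{|\zeta_*-E|^2}=1,\qquad \pi n=\int\nu(dE)\,(\pi-\theta+\sin\theta\cos\theta),\qquad\theta=\arg(\zeta_*-E).\tag{13}$$

**(C)** *Let $\sigma_-$ and $\sigma_+$ be the lower and upper limits of $\sigma_0(\zeta)$ as $\zeta\to E_F$. If the free gas is a metal, meaning $\sigma_->0$, then $\liminf\sigma(T)>0$ whatever $s$ and $\chi$ may be.*

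*If $s\to0$ and $T\chi\to0$, then $\liminf\sigma(T)\ge\sigma_-$. In that case also $\limsup\sigma(T)\le\sigma_+$ when $\sigma_0$ is bounded, and $N(T)$ tends to the free density of states at $E_F$ when the latter is continuous there.*

The condition $T\chi\to0$ holds for all the spectra behind (1). The exponent $\alpha$ appears nowhere in the conclusions.

The strategy is to locate the single complex number

$$\zeta_0=\zeta(i\pi T)\equiv x+i\eta .$$

A sum rule bounds $\eta$, and particle number confines $x$. The main tool is the Schwarz–Pick inequality $|\zeta'(\omega)|\le\mathrm{Im}\,\zeta/\mathrm{Im}\,\omega$, valid for any analytic map of the upper half-plane into itself. It implies that $\mathrm{Im}\,\zeta(iy)/y$ is nonincreasing and $y\,\mathrm{Im}\,\zeta(iy)$ is nondecreasing. The same statements hold for $\xi$ and $-G$.

Consider first $\eta$. With $A_l=-\mathrm{Im}\,G_l$ and $G_{-l-1}=G_l^*$, Eq. (5) gives for $m\ge0$

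$$-\mathrm{Im}\,\Sigma_m=T\sum_{l\ge0}(D_{m-l}-D_{m+l+1})A_l ,\tag{14}$$

in which every bracket is nonnegative. Now $A_l\le(2l+1)A_0\le(2l+1)/\eta$, and summation by parts gives $T\sum_{l\geq0}(2l+1)(D_l-D_{l+1})=K$. Hence $\eta\le\pi T+K/\eta$, and so

$$\eta\le\pi T+\sqrt K.\tag{15}$$

This does not yet prove (A). The real part of a singular self-energy might carry $x$ out of the band or into a region without states. To exclude this I use the frequency-shift invariance underlying Luttinger's theorem,$^{10}$ keeping the shift finite because $\Sigma$ is not smooth.

Since $D$ is even, $\sum_mG_m\Sigma_{m+1}=\sum_mG_{m+1}\Sigma_m$. The double sums converge absolutely, as $G_m=O(1/m)$ and $D_j$ is summable. Adding a telescoping sum gives

$$\sum_{m=-\infty}^{\infty}(G_m+G_{m+1})(\Sigma_{m+1}-\Sigma_m)=0.\tag{16}$$

The terms with $m\le-2$ are minus the complex conjugates of those with $m\ge0$. The term $m=-1$ is $4i\,\mathrm{Re}\,G_0\,\mathrm{Im}\,\Sigma_0$. Using $\zeta_{m+1}-\zeta_m=2\pi iT-(\Sigma_{m+1}-\Sigma_m)$ and $n=\frac12+2T\sum_{m\ge0}\mathrm{Re}\,G_m$, we obtain

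$$\tfrac12\sum_{m\ge0}\mathrm{Im}\big[(G_m+G_{m+1})(\zeta_{m+1}-\zeta_m)\big]=\pi\big(n-\tfrac12\big)-\eta\,\mathrm{Re}\,G_0 .\tag{17}$$

For real $E$ let $\theta=\arg(\zeta_0-E)$ and $\lambda_m=\ln(\zeta_{m+1}-E)-\ln(\zeta_m-E)$. By (4),

$$\tfrac12(G_m+G_{m+1})(\zeta_{m+1}-\zeta_m)=\int\nu(dE)\sinh\lambda_m,\qquad \eta\,\mathrm{Re}\,G_0=\int\nu(dE)\sin\theta\cos\theta .$$

The sum $\sum_{m\ge0}\mathrm{Im}\,\lambda_m$ telescopes to $\pi/2-\theta$. Thus (17) becomes the exact relation

$$\pi n=\int\nu(dE)\,\big[\pi-\theta+\sin\theta\cos\theta+R(E)\big],\qquad R=\sum_{m\ge0}\mathrm{Im}(\sinh\lambda_m-\lambda_m).\tag{18}$$

Causality alone controls $R$. Let $\vartheta(y)=\arg(\zeta(i\pi Ty)-E)$ for $y\ge1$, and let $b=\sin\theta$. Schwarz–Pick gives

$$\Big|\frac{d}{dy}\ln\big(\zeta(i\pi Ty)-E\big)\Big|\le\frac{\sin\vartheta}{y}.$$

In particular $|d\sin\vartheta/dy|\le(\sin\vartheta)/y$, so that $\sin\vartheta\le\min(by,1)$. Integrating, and then using Hölder's inequality on each interval,

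$$|\lambda_m|\le\int_{2m+1}^{2m+3}\!\min(b,y^{-1})\,dy\le\ln3,\qquad \sum_m|\lambda_m|^3\le4\int_0^\infty\!\min(b,y^{-1})^3dy=6b^2.\tag{19}$$

For $|\lambda|\le\ln3$ the power series gives $|\sinh\lambda-\lambda|\le|\lambda|^3/4$. Therefore $|R|\le\frac32\sin^2\theta$.

Next, $0\le\theta-\sin\theta\cos\theta\le\frac\pi2\sin^2\theta$ on $[0,\pi/2]$. Indeed, the difference in the upper bound vanishes at both ends, and its derivative $\sin\theta\,(\pi\cos\theta-2\sin\theta)$ changes sign once, from positive to negative. Apply this to $\theta$ when $E\le x$ and to $\pi-\theta$ when $E>x$. The bracket in (18) then differs from $\pi$ in the first case, and from $0$ in the second, by at most $\pi\sin^2\theta$. Consequently

$$|n-n_0(x)|\ \le\ \int\nu(dE)\sin^2\theta\ =\ \pi\eta\,N(T).\tag{20}$$

There are now two cases. If $|x-E_F|\ge\eta$, then (11) and (20) give $\pi\eta N\ge\min(\kappa\eta,n_*)$. If $|x-E_F|<\eta$, take the interval of length $\eta$ that has $E_F$ as an endpoint and contains $x$. By (11) its weight is at least $\min(\kappa\eta,n_*)$, and $\sin^2\theta\ge\frac12$ on it. In both cases $\pi\eta N\ge\frac12\min(\kappa\eta,n_*)$. With (15), this proves (A).

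The conductivity requires real frequencies. For any bounded harmonic function $\varphi$ on the upper half-plane, Poisson's formula gives

$$\int\frac{T\,d\omega}{\omega^2+\pi^2T^2}\;\varphi(\zeta(\omega))=\varphi(\zeta_0).\tag{21}$$

In the variable $\omega/T$, this Lorentzian and the thermal factor $-f'$ are fixed positive probability densities. A family of frequency sets therefore has vanishing weight for one exactly when it does for the other.

Choose $\pi\varphi(\zeta)$ to be the angle subtended at $\zeta$ by a real interval. Then $\varphi>\frac12$ precisely in the half-disc on that interval. Centering an arbitrarily short interval at $x$, we obtain the following concentration property. If $\mathrm{Im}\,\zeta_0\to0$, then $\zeta(\omega)-\zeta_0\to0$ outside a set of vanishing weight. The same holds for $\xi$.

Consider now (B). Equation (7) says that all values of $\zeta(\omega)$ satisfy

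$$s\int\frac{\nu(dE)}{|\zeta-E|^2}\le1.\tag{22}$$

Hence $|G|\le s^{-1/2}$ and $\sigma_0\le\pi\|J\|^2\,\overline{\mathrm{tr}P_\zeta^2}\le\|J\|^2/\pi s$. This is the upper bound.

For the lower bound, note that $|\mathrm{Im}\,G(\omega)|$ is bounded and has Lorentzian average $\pi N(T)$. By (A), it exceeds $\pi N/2$ on a set whose weight stays away from zero. On that set $\mathrm{Im}\,\zeta\ge\pi sN/2$ by (7), and $\zeta$ lies within $2/\pi N$ of the support of $\nu$ by (4). So $\zeta(\omega)$ is confined there to a fixed compact subset of the open half-plane, on which $\sigma_0$ has a positive minimum. This proves the lower bound. The same inequalities confine $\zeta_0$.

To find the limit, put $p=(\zeta_0-E)^{-1}$ and $q=(\zeta(\omega)-E)^{-1}$. Then $\xi-\xi_0=(\zeta-\zeta_0)(1-s\int pq\,d\nu)$. Both $p$ and $q$ lie in the lower half-plane, so (22) gives

$$\mathrm{Re}\Big(1-s\!\int pq\,d\nu\Big)\ge\frac s2\int|p-q^*|^2d\nu\ge\frac s2\int(\mathrm{Im}\,p)^2d\nu\ge\frac s2(\pi N)^2 .$$

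Thus, at real and at Matsubara frequencies,

$$|\zeta(\omega)-\zeta_0|\le\frac{2\,|\xi(\omega)-\xi_0|}{\pi^2sN(T)^2}.\tag{23}$$

The inelastic part of (14), and Schwarz–Pick, give respectively

$$\mathrm{Im}\,\xi_m\le\omega_m+\frac{g^2T}{\sqrt s}\sum_{|j|\le m}\chi_j,\qquad|\xi_{m+1}-\xi_m|\le\frac{2\,\mathrm{Im}\,\xi_m}{2m+1}.\tag{24}$$

If $T\chi\to0$, then $\mathrm{Im}\,\xi_0\to0$. This is the first equation in (13) for any limit point of $\zeta_0$. By (23) and (24), every $\lambda_m\to0$. Since $|\lambda_m|\le2/(2m+1)$, dominated convergence removes $R$ from (18), which gives the second equation.

Uniqueness follows from Biane's theorem.$^{11}$ The map $\zeta\mapsto\xi=\zeta+s_*F(\zeta)$ is a homeomorphism from the closure of the region where (22) holds strictly onto the closed upper half-plane. As a function of $\xi$, $F$ is the Stieltjes transform of a probability measure with a continuous density. The logarithmic potential of that measure is $\int\ln(\zeta-E)\,d\nu+s_*F^2/2$, as differentiation and the behavior at infinity show. Taking imaginary parts, (13) says that $\xi_*$ is a real point where the density is positive and the cumulative weight is $n$. There is at most one such point.

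So $\zeta_0\to\zeta_*$. By the concentration property for $\xi$ and (23), $\zeta(\omega)\to\zeta_*$ outside a set of vanishing weight. Since $\sigma_0(\zeta(\omega))$ is bounded, (B) follows.

Consider finally (C). Because $\nu$ has no atoms, all sufficiently short intervals have weight below any given $\epsilon$. Hence

$$|\mathrm{Im}\,F(\zeta)|\le C_\epsilon+\epsilon/\mathrm{Im}\,\zeta .\tag{25}$$

By (A), $\zeta_0$ remains bounded. If $\eta\to0$ along some sequence, then $\eta N\to0$ by (25), and (20) and (11) force $x\to E_F$. Thus $E_F$ is the only possible real limit point of $\zeta_0$.

Suppose $\sigma_->0$, and choose $\delta$ so that $\sigma_0$ is bounded away from zero for $|\zeta-E_F|<2\delta$. Take $\varphi$ for the interval $[E_F-\delta,E_F+\delta]$. By what was just shown, $\varphi(\zeta_0)\ge2a$ at low $T$ for some $a>0$. Equation (21) then gives $\varphi(\zeta(\omega))\ge a$ on a set of Lorentzian weight at least $a$. The region $\varphi\ge a$ is a bounded circular segment that meets the real axis only in the chosen interval, so $\sigma_0$ is bounded below on it. This proves $\liminf\sigma(T)>0$.

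Now let $TD_0=s+g^2T\chi\to0$. Insert (25) and $\mathrm{Im}\,\zeta_l\ge\eta/(2l+1)$ into (14), to get

$$\eta\le\pi T+C_\epsilon TD_0+\epsilon K/\eta .$$

As $\epsilon$ is arbitrary, $\eta\to0$, and hence $\zeta_0\to E_F$. This gives the limit of $N(T)$, which is the Poisson integral of $\nu$ at $\zeta_0$. The concentration property and (8) give the bounds by $\sigma_\mp$, and (C) is proved.

Both signs of the criterion in (C) are of interest. At strong disorder with a bounded probability density, localization theorems give $\sigma_0(\zeta)\le C\,\mathrm{Im}\,\zeta$ at all energies.$^{12}$ Since also $\sigma_0\le\|J\|^2/\pi(\mathrm{Im}\,\zeta)^2$, the interacting system insulates when $s$ and $T\chi$ vanish. For weak uniformly distributed disorder in $d=3$, a recent preprint$^{13}$ reports that $\sigma_0$ and the density of states converge locally uniformly to positive continuous limits on an energy interval. Its proof awaits verification. Granting it, (C) makes every model (2) with that potential and bounded $K$ a metal at the corresponding densities. Statements (A)–(C) do not depend on it.

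It remains to check that the impurities of Ref. 2 fall under (B). Let $O_r^2=1$, as for a charge shared between two orbitals. Suppose $\langle[O_r,[H_k,O_r]]\rangle\le\Lambda$, as for bounded short-range couplings. The impurity field and the coupling to the bath commute with $O_r$, so they add nothing to this commutator. The Falk–Bruch inequality$^{14}$ gives, in each sample,

$$1-\langle O_r\rangle^2\le T\chi^{(r)}+\tfrac12\sqrt{\Lambda\chi^{(r)}},\qquad\chi^{(r)}=\partial\langle O_r\rangle/\partial v_r\ge0 .\tag{26}$$

For $T\le\Lambda/4$ it follows that $\chi^{(r)}\ge1/\Lambda$ whenever $|\langle O_r\rangle|\le\frac12$. Integrating from $v_r=0$ to $v_r=v$, we find $|\langle O_r\rangle|\ge\frac12\min(1,|v|/\Lambda)$ at one endpoint at least. Therefore

$$\tfrac14\,g^2\min(c,1-c)\,\min(1,v^2/\Lambda^2)\ \le\ s\ \le\ g^2 .\tag{27}$$

For any $0<c<1$ and $v\ne0$, the resistivity thus stays bounded as $T\to0$.

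We can also see where the argument of Ref. 2 fails. If (9) held down to $T=0$, then $\pi N\le s^{-1/2}$ would indeed vanish like $z$. But $s\le K$, so the response must saturate first. For Gaussian fields of variance $w^2$, the Schwartz–Soffer argument$^{15}$ makes this explicit. Integration by parts gives $w^2\chi=\overline{v_r\langle O_r\rangle}$, and so

$$w^2\chi^2\le\overline{\langle O_r\rangle^2}\le\overline{\langle O_r^2\rangle}.\tag{28}$$

This holds for any Hamiltonian, without a large-$N$ limit. A logarithmic $\chi$ must be cut off by the time $\ln(\omega_c/T)$ is of order $1/w$. That is also the order at which the insulating regime of Ref. 2 was to begin.

In the following example the marginal self-energy survives alongside the divergent vertex. Take $N_b\gg N_f$, so that the bath drops out, and place at each site a two-channel Kondo center at its solvable point.$^{16}$ Then $O=i\psi_1\psi_2$ with two Majorana fermions, of which $\psi_2$ has width $\gamma$. At a site without an impurity,

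$$\mathrm{Im}\,\chi(\Omega)=\frac{2\gamma\tanh(\Omega/2T)}{\Omega^2+\gamma^2},\tag{29}$$

which is the marginal spectrum. At an impurity the free energy is $-T\sum_{m\ge0}\ln(\omega_m^2+\gamma\omega_m+4v^2)$, up to a term independent of $v$. The moment is therefore

$$M(T)=8vT\sum_{m\ge0}\frac1{\omega_m^2+\gamma\omega_m+4v^2}\approx\frac{4v}{\pi\gamma}\ln\frac{\gamma}{\max(T,T_*)},\qquad T_*=\frac{4v^2}{\gamma},\tag{30}$$

the last form holding to logarithmic accuracy for $|v|,T\ll\gamma$. Solutions of (4) and (5) exist.$^{17}$ Here $s=g^2cM^2$ and $T\chi\to0$, so all of (B) applies.

Equations (23) and (24) now give $\zeta_m-\zeta_0=O(\omega_m\ln(\gamma/\omega_m))$ at low frequency, uniformly in $T$. So $A_l$ is bounded below in a frequency window independent of $T$. By (14) and (29), the sites without impurities then make $\mathrm{Im}\,\xi_0/\pi T$ grow like $\ln(1/T)$. The system remains a marginal Fermi-liquid down to $T=0$, with a nonzero density of states and a finite resistivity. For $u=0$ and small $c$, away from van Hove points, (13) gives $\mathrm{Im}\,\zeta_*\simeq\pi s_*\nu_F$, and

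$$\rho(0)\simeq2\pi d\,g^2c\,M(0)^2/v_F^2,\tag{31}$$

where $v_F^2$ is the mean square velocity on the Fermi surface.

The prediction of (30) is an elastic scattering rate that rises as $c\ln^2(\gamma/T)$ and levels off at a temperature independent of $c$. An upturn produced by the enhanced vertex must saturate. An unbounded rise, if present in the copper-oxides, requires an effect beyond those included here.

Two limitations should be stated. First, Eqs. (4), (5) and (8) rest on the standard replica saddle point, with a local self-energy and no superconducting or spatial order. Statements (A)–(C) are proved consequences of those equations. Second, the number of flavors goes to infinity before $T\to0$. This omits Altshuler–Aronov corrections,$^{4,18}$ interference between flavor-changing collisions, and the vertex corrections whose absence is known to suppress pseudogaps in Eliashberg-type theories.$^{19}$ These may decide the ground state for a finite number of flavors, especially in $d\le2$, and I make no claim about that case.

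The proofs use only (4)–(8). They therefore apply also to Sachdev–Ye–Kitaev lattices with a Fermi surface, where $D$ is a product of Green's functions, and to electrons coupled by spatially random interactions to critical bosons or two-level systems. They likewise cover self-averaged Griffiths spectra whose exponents are unknown. In all these cases a singular self-energy cannot by itself empty the Fermi level or turn a metal into an insulator.
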